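\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}{Construction}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\nei}{N}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\poly}{poly}

\begin{document}

\title{Edit-Correcting Codes Beyond the Gilbert--Varshamov Bound via Random Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that over large alphabets, correcting insertions, deletions, and substitutions costs almost no more than correcting substitutions alone. Our method splits a large part of the confusion graph into well-separated random clusters, within which two confusable strings are nearly aligned and can be told apart by algebraic geometry codes. We obtain two results. i) For every $\epsilon>0$ there is a constant $C$ such that, whenever $n/k\ge C$ and $q\ge (n/k)^C$, the optimal redundancy of a $q$-ary code of length $n$ correcting $k$ edits lies between $2k\log q$ and $2k\log q+\epsilon k\log(n/k)$. The Gilbert--Varshamov bound has $2$ in place of $\epsilon$. ii) For every sufficiently small constant $\delta>0$ and every alphabet size $q\ge\delta^{-C}$, there are codes of relative edit distance $\delta$ whose asymptotic rate exceeds the Gilbert--Varshamov bound, and even the Gilbert--Varshamov bound for the Hamming metric. This is an analogue for edit distance of the theorem of Tsfasman, Vl\u{a}du\c{t}, and Zink. Both results are existential.
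\end{abstract}

\section{Introduction}\label{sec:intro}

An \emph{edit} is the insertion, deletion, or substitution of one symbol. Since the work of Levenshtein~\cite{lev66}, the benchmark for codes correcting $k$ edits has been the Gilbert--Varshamov (GV) bound, which comes from choosing an independent set of the confusion graph greedily. For strings of length $n$ over an alphabet of size $q$, it gives redundancy about
\begin{equation}\label{eq:GV}
2k\log q+2k\log (n/k)
\end{equation}
bits. The first term pays for the symbols in which two confusable strings differ, and it is necessary by the Singleton bound. The second term pays for their positions.

Much recent work measures itself against this benchmark. For constant $k$ and $q=\poly(n)$, Li, Gabrys, and Farnoud~\cite{LGF} used distributed graph coloring to construct efficient codes with twice the redundancy in~\eqref{eq:GV}. For constant $k$ and $q$, the leading term of~\eqref{eq:GV} has since been attained efficiently~\cite{BWHV,GSY,XC}, and En Gad~\cite{EG1,EG2} lowered it from $2k\log n$ to $(2k-1)\log n$. That saving is a vanishing fraction of the total as $k$ grows.

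For substitutions alone, the second term of~\eqref{eq:GV} can be avoided when the alphabet is large. Reed--Solomon codes remove it for $q\ge n$. Tsfasman, Vl\u{a}du\c{t}, and Zink~\cite{TVZ} showed that algebraic geometry codes remove most of it over large constant alphabets, and hence exceed the asymptotic GV bound. These codes rely on every symbol staying at its position. The usual way to restore positions is to attach an index to each symbol~\cite{HS}. This costs $\Omega(n)$ bits, which for small $k/n$ is more than the whole term that one hopes to save.

In this work, we prove that all but an arbitrarily small fraction of the second term can be removed for edits as well. It suffices that $q$ be a large enough power of $n/k$, with an exponent that does not depend on $k$. The result holds for all $k$ up to a small constant fraction of $n$. To our knowledge, it gives the first codes of constant relative edit distance over a constant alphabet whose rate lies above the GV bound of the Hamming metric.

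\subsection{Our Approach}\label{subsec:app}
Let $d=2k$, and call two strings of length $n$ \emph{neighbors} if their edit distance is at most $d$. A neighbor of $x$ arises from $j$ deletions, $j$ insertions, and at most $d-2j$ substitutions, for some $j$. It therefore contains at most $d-j$ freely chosen symbols. Once $j$ exceeds a threshold $J$ of order $d\log(n/d)/\log q$, the missing factor $q^{j}$ outweighs the number of ways to choose the positions. We call such neighbors \emph{heavy}. There are fewer than $q^d$ of them, so a sufficiently random syndrome of $d\log q$ bits separates them from $x$. The syndrome of a code for the Hamming metric becomes random enough after the alphabet is relabeled independently at each position. Heavy neighbors thus cost nothing extra.

The remaining, \emph{light}, neighbors are the difficulty. They are too numerous for a union bound. The Hamming distance of the algebraic code does not exclude them either, because one deletion and one insertion can shift a long substring.

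To control shifts, we mark a small random fraction of the symbols at each position, and consider the strings that use marked symbols at most positions. We call this set a \emph{cluster}. Shifting a long substring turns most of its marked symbols into unmarked ones. Consequently, two light neighbors in the same cluster are at Hamming distance only slightly above $d$. A single cluster contains a fraction $2^{-\Omega(n)}$ of all strings, so by itself it is as wasteful as indexing. We therefore take many independent clusters and discard each string that has a neighbor in another cluster. The cost is now determined by the ratio between the probability that a string is near a cluster and the probability that it is inside. This ratio is small: it amounts to much less than $\log(n/d)$ bits per edit.

One more step is needed. Raising the Hamming distance of the algebraic code by one costs $\log q$ bits, so even a slight increase is too expensive. We cut each symbol into slices of geometrically increasing width and protect each slice with its own code. Only the narrowest slice needs the full increase. Once two neighbors are known to agree on a slice, a shifted symbol can contribute to their Hamming distance only through a coincidence on that slice. Hence the later slices need less and less.

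\subsection{Our Results}
All of our results follow from one bound, which is proved in Section~\ref{sec:codes}.

\begin{restatable}{theorem}{thmmain}\label{thm:main}
There is an absolute constant $c$ with the following property. Let $n,d,q$ be positive integers, let $L=\log(n/d)$, and suppose that $L\ge 10$ and $\log q\ge 40L$. Then there is a code $\cC\subseteq\Sigma_q^n$ with minimum edit distance greater than $d$ and redundancy at most
\[
d\log q+c\,d\left(L\sqrt{\frac{L}{\log q}}+\log L\right).
\]
\end{restatable}

\subsubsection*{Codes Correcting $k$ Edits}
Let $r_q(n,k)$ be the smallest redundancy of a code in $\Sigma_q^n$ that corrects $k$ edits. Our first consequence determines $r_q(n,k)$ up to an arbitrarily small fraction of the gap between the Singleton and GV bounds.

\begin{restatable}{theorem}{thmkedit}\label{thm:kedit}
For every $\epsilon>0$ there is a constant $C$ such that, for all positive integers $n,k,q$ with $n/k\ge C$ and $q\ge (n/k)^C$,
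\[
2k\log q\;\le\; r_q(n,k)\;\le\; 2k\log q+\epsilon k\log(n/k).
\]
\end{restatable}

In particular, $r_q(n,k)=2k\log q+o(k\log(n/k))$ whenever $k=o(n)$ and $q=(n/k)^{\omega(1)}$.

\subsubsection*{A Constant Fraction of Edits}
Let $A_q(n,d)$ be the largest size of a code in $\Sigma_q^n$ with minimum edit distance greater than $d$, and let
\[
R_q(\delta)=\liminf_{n\to\infty}\frac{1}{n}\log_q A_q(n,\floor{\delta n}).
\]
The Singleton bound gives $R_q(\delta)\le 1-\delta$. Write $h$ for the binary entropy function. The GV rate for the Hamming metric is
\[
R^{\mathrm{GV}}_q(\delta)=1-\delta\log_q(q-1)-\frac{h(\delta)}{\log q}.
\]
Every edit ball contains the Hamming ball of the same center and radius. So for $\delta\le 1-1/q$, the GV argument in the edit metric cannot give a rate above $R_q^{\mathrm{GV}}(\delta)$, whether it uses the largest or the average ball size.

\begin{restatable}{theorem}{thmtvz}\label{thm:tvz}
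For every $\epsilon\in(0,1)$ there are constants $\delta_0>0$ and $C$ such that, for all $0<\delta<\delta_0$ and all integers $q\ge\delta^{-C}$,
\[
R_q(\delta)\;\ge\;1-\delta-\epsilon\,\frac{\delta\log(1/\delta)}{\log q}\;>\;R^{\mathrm{GV}}_q(\delta).
\]
Moreover, for every $0<\delta<2^{-10}$, with $c$ as in Theorem~\ref{thm:main},
\[
\limsup_{q\to\infty}\,\bigl(1-\delta-R_q(\delta)\bigr)\log q\;\le\;c\,\delta\log\log(1/\delta).
\]
\end{restatable}

For the GV rate, the corresponding limit is $h(\delta)>\delta\log(1/\delta)$.

\begin{remark}\label{rem:scope}
Our codes are obtained by the probabilistic method, and we do not give efficient encoders or decoders. The results concern large alphabets and small relative distance, and they do not improve the known bounds for binary codes.

It is also essential that a substitution counts as one edit. For codes that only correct $t$ deletions, the positions must be paid for in full. Indeed, a string with $\nu$ runs has at least $\binom{\nu-t+1}{t}$ subsequences of length $n-t$~\cite{lev66}, and at most $2^nq^{n/2}$ strings have fewer than $n/2$ runs. For $t\le n/8$ and $q\ge64$, such a code therefore has at most $2q^{n-t}(4t/n)^t$ words. Its redundancy exceeds the Singleton bound $t\log q$ by at least $t\log(n/(4t))-1$.
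\end{remark}

\subsection{Related Work}
\subsubsection*{A Constant Number of Edits}
For $q>n$, Sima, Gabrys, and Bruck~\cite{SGB} constructed $k$-deletion codes with redundancy $(30k+1)\log q$. The graph coloring framework of~\cite{LGF}, which is our starting point, corrects $k$ edits for $q=\poly(n)$ with redundancy $4k\log q+4k\log n+O(\log\log n)$. Efficient codes with leading term $2k\log n$ were found by Bui et al.~\cite{BWHV} and Gabrys et al.~\cite{GSY} for $q=2$, and by Xie and Chen~\cite{XC} for every fixed $q$. Alon et al.~\cite{ABGHK} improved the GV bound on the size of deletion codes by a logarithmic factor. En Gad~\cite{EG1} gained a factor $n^{1-o(1)}$ for edits over fixed alphabets, and later made the construction explicit~\cite{EG2}.

\subsubsection*{Large Alphabets and a Constant Fraction of Errors}
The synchronization strings of Haeupler and Shahrasbi~\cite{HS} yield efficient codes of rate $1-\delta-\epsilon$ over alphabets of size exponential in $1/\epsilon$. For insertions and deletions, such an exponential dependence is necessary~\cite{HSS}. Further bounds in that metric are due to Yasunaga~\cite{Yas} and to Kong, Tamo, and Wei~\cite{KTW}. The latter determine the optimal size asymptotically when $n$ is fixed and $q\to\infty$. Verma, Hollanti, and Tajeddine~\cite{VHT} use algebraic geometry codes against insertions and deletions. Their goal is to approach the half-Singleton bound, which limits linear codes. Our codes are nonlinear and have rate close to $1$.

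\subsubsection*{Techniques}
Carving a space into random clusters and discarding the points near a boundary is the idea behind the low-diameter decompositions of Linial and Saks~\cite{LS} and Bartal~\cite{Bar}. Our marked symbols act as an error-tolerant form of indexing~\cite{HS}, with the difference that the index is not fixed in advance but varies from cluster to cluster. Handling substitutions with an algebraic code and the remaining confusions by counting is reminiscent of the precoding of Song et al.~\cite{SPCH}. Protecting slices of a symbol by codes of different distances is familiar from generalized concatenation~\cite{BZ}. Apart from standard facts about function fields~\cite{Sti}, the only external result used in the proofs of our theorems is the tower of Garcia and Stichtenoth~\cite{GS}.

\subsection{Basic Definitions and Notations}\label{subsec:not}
We write $\Sigma_q=\{0,\dots,q-1\}$ and $[n]=\{1,\dots,n\}$, and $\log$ means $\log_2$. A code $\cC\subseteq\Sigma_q^n$ has \emph{redundancy} $n\log q-\log|\cC|$. The Hamming distance is $d_H$. The edit distance $d_E(x,y)$ is the least number of edits that turn $x$ into $y$. A code corrects $k$ edits exactly when its minimum edit distance is greater than $2k$. For a vertex $x$ of a graph, $\nei(x)$ is its set of neighbors. The \emph{confusion graph} has vertex set $\Sigma_q^n$ and joins $x\ne y$ when $d_E(x,y)\le d$.

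From here through the proof of Theorem~\ref{thm:main}, we fix $n,d,q$ and $L$ as in that theorem, and we set
\begin{align}
\gamma&=\frac{L}{\log q}, & J&=2\gamma d, & \Lambda&=2J\log\frac{en}{J},\label{eq:par1}\\
\lambda&=\sqrt{\gamma}\,L+\log L+1, & \theta&=2^{-\lambda},\quad p=\theta^2, & T&=\frac{2\Lambda}{\lambda}.\label{eq:par2}
\end{align}
These need not be integers. The hypotheses imply
\[
d\le \frac{n}{1024},\qquad \gamma\le\frac1{40},\qquad J\le d,\qquad \theta\le\frac1{2L}\le\frac1{20},\qquad \lambda\le L,\qquad \frac1q\le p .
\]
All constants hidden by $O(\cdot)$ are absolute. We will often use the standard estimate
\begin{equation}\label{eq:binom}
\sum_{0\le i\le z}\binom{N}{i}\le\left(\frac{eN}{z}\right)^{z}\qquad\text{for real } 0<z\le N.
\end{equation}

\section{Clusters in the Confusion Graph}\label{sec:framework}
In this section, we first show how a random cluster, however small, can be turned into a large code. We then divide the neighbors of a string into light and heavy ones and count the heavy ones.

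\subsection{From Random Clusters to Code Construction}

\begin{lemma}\label{lem:cluster}
Let $V_0$ be a set of vertices of a finite graph, let $S$ be a random set of vertices, and let $\pi,\beta>0$. Suppose that every $x\in V_0$ satisfies
\begin{enumerate}
\item $\Pr[x\in S]\ge\pi$;
\item $\Pr[S\cap\nei(x)\neq\emptyset\mid x\in S]\le 1/4$;
\item $\Pr[S\cap(\{x\}\cup\nei(x))\ne\emptyset]\le\beta$.
\end{enumerate}
Then the graph has an independent set of size at least $\pi|V_0|/(8\beta)$.
\end{lemma}

\begin{proof}
Let $N=\ceil{1/(4\beta)}$, and let $S_1,\dots,S_N$ be independent copies of $S$. Keep a vertex if it lies in exactly one of these sets and none of its neighbors lies in any of them. The kept vertices form an independent set.

Fix $x\in V_0$ and $l\in[N]$, and condition on $x\in S_l$. The set $S_l$ contains a neighbor of $x$ with probability at most $1/4$. Some other copy meets $\{x\}\cup\nei(x)$ with probability at most $(N-1)\beta\le1/4$. Hence the event that $x\in S_l$ and $x$ is kept has probability at least $\pi/2$. These events are disjoint for different $l$. So $x$ is kept with probability at least $N\pi/2\ge\pi/(8\beta)$, and the lemma follows by taking expectations.
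\end{proof}

Only the ratio $\pi/\beta$ appears in the conclusion. In our application, $\pi$ will be exponentially small in $n$.

\subsection{Light and Heavy Neighbors}

\begin{definition}[Alignments]\label{def:align}
An \emph{alignment of order $j$} is an increasing bijection $\alpha$ between two subsets of $[n]$ of size $n-j$. Its \emph{shifted set} is
\[
U_\alpha=\{i\in\dom\alpha:\alpha(i)\ne i\}.
\]
For $x,y\in\Sigma_q^n$, call $i\in\dom\alpha$ \emph{substituted} if $y_i\ne x_{\alpha(i)}$. We say that $\alpha$ \emph{explains $y$ from $x$} if the number of substituted positions is at most $d-2j$.
\end{definition}

There are $\binom nj^2$ alignments of order $j$, and the only one of order $0$ is the identity. Every $y\in\nei(x)$ is explained from $x$ by some alignment. To see this, take a sequence of at most $d$ edits from $x$ to $y$, and match each symbol of $x$ that is never deleted with its final position. If $n-j$ symbols are matched, the sequence contains at least $j$ deletions and $j$ insertions, and hence at most $d-2j$ substitutions.

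\begin{definition}
A neighbor $y$ of $x$ is \emph{light} if it is explained from $x$ by an alignment of order at most $J$, and \emph{heavy} otherwise. We let $\cA$ be the set of alignments of order $j$ with $1\le j\le J$.
\end{definition}

The set $\cA$ is empty if $J<1$. In all cases, \eqref{eq:binom} gives
\begin{equation}\label{eq:A}
1+|\cA|\le (en/J)^{2J}=2^{\Lambda}.
\end{equation}

\begin{lemma}\label{lem:heavy}
Every $x\in\Sigma_q^n$ has at most $(q/100)^d$ heavy neighbors.
\end{lemma}

\begin{proof}
A heavy neighbor is explained by an alignment of some order $j>J$. Record the complement of its domain, the complement of its range, and the set of substituted positions. These are three subsets of $[n]$ of total size at most $d$, so by~\eqref{eq:binom} there are at most $(3en/d)^d$ such triples. Given the triple, the neighbor is determined by at most $j+(d-2j)\le d-J$ symbols. Since $q^J=(n/d)^{2d}$, the number of heavy neighbors is at most
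\[
(3en/d)^d\,q^{d-J}=(3eqd/n)^d\le(q/100)^d.\qedhere
\]
\end{proof}

The next lemma isolates the positions that can push the Hamming distance of two neighbors above $d$.

\begin{lemma}\label{lem:hamming}
Suppose that an alignment $\alpha$ of order $j$ explains $y$ from $x$, and let
\[
X_\alpha(x,y)=\{i\in U_\alpha: y_i=x_{\alpha(i)}\ne x_i\}.
\]
Then $d_H(x,y)\le d-j+|X_\alpha(x,y)|$.
\end{lemma}

\begin{proof}
A position with $y_i\ne x_i$ is one of the $j$ positions outside $\dom\alpha$, or one of the at most $d-2j$ substituted positions, or a member of $X_\alpha(x,y)$.
\end{proof}

\section{Construction of the Clusters}\label{sec:construction}
In this section, we develop the two ingredients of our clusters. Marked symbols force $X_\alpha(x,y)$ to be small. A sliced syndrome then separates $x$ from $y$.

\subsection{Marked Symbols}
We need several random sets to be sparse inside every shifted set $U_\alpha$ at once.

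\begin{definition}\label{def:thin}
A family $(W_\alpha)_{\alpha\in\cA}$ with $W_\alpha\subseteq U_\alpha$ is \emph{thin} if $|W_\alpha|\le3\theta|U_\alpha|+T$ for all $\alpha\in\cA$.
\end{definition}

\begin{lemma}\label{lem:thin}
Let $(W_\alpha)_{\alpha\in\cA}$ be a random family with $W_\alpha\subseteq U_\alpha$. Suppose that $\Pr[I\subseteq W_\alpha]\le p^{|I|}$ for all $\alpha\in\cA$ and $I\subseteq U_\alpha$. Then the family is thin with probability at least $0.99$.
\end{lemma}

\begin{proof}
We may assume that $\cA\neq\emptyset$. Then $1\le J\le d$, so $\Lambda\ge 2L\ge20$. Fix $\alpha$ and let $\mu=\floor{3\theta|U_\alpha|+T}+1$. Then
\[
\Pr[|W_\alpha|\ge\mu]\le\binom{|U_\alpha|}{\mu}p^\mu\le\left(\frac{e|U_\alpha|\theta^2}{\mu}\right)^{\mu}\le\theta^{\mu}\le\theta^T=2^{-2\Lambda}.
\]
By~\eqref{eq:A} and a union bound, the family fails to be thin with probability at most $2^{-\Lambda}<0.01$.
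\end{proof}

Our first use of the lemma removes the strings that resemble their own shifts.

\begin{definition}
A string $x\in\Sigma_q^n$ is \emph{regular} if the sets $E_\alpha(x)=\{i\in U_\alpha:x_{\alpha(i)}=x_i\}$, $\alpha\in\cA$, form a thin family.
\end{definition}

\begin{lemma}\label{lem:regular}
At least half of the strings in $\Sigma_q^n$ are regular.
\end{lemma}

\begin{proof}
Let $I\subseteq U_\alpha$. The map $\alpha$ is injective, and since it is increasing, it has no periodic points other than fixed points. So the arcs $i\to\alpha(i)$, $i\in I$, form vertex-disjoint paths. For uniformly random $x$, it follows that $\Pr[I\subseteq E_\alpha(x)]=q^{-|I|}\le p^{|I|}$. Now apply Lemma~\ref{lem:thin}.
\end{proof}

\begin{construction}\label{con:marks}
Let $Z\subseteq[n]\times\Sigma_q$ contain each pair independently with probability $p$. We call the pairs in $Z$ \emph{marked}. For $y\in\Sigma_q^n$, let
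\[
W(y)=\{i\in[n]:(i,y_i)\notin Z\}.
\]
Let $u=\floor{pn}$. We call $y$ \emph{admissible} if $|W(y)|=u$ and the family $(W(y)\cap U_\alpha)_{\alpha\in\cA}$ is thin.
\end{construction}

For each fixed $y$, the size of $W(y)$ is binomially distributed. We write
\[
P_s=\Pr[|W(y)|=s]=\binom ns(1-p)^sp^{n-s}.
\]
The next lemma shows that being near an admissible string is not much more likely than being admissible.

\begin{lemma}\label{lem:ratio}
For every $x\in\Sigma_q^n$, the following hold.
\begin{enumerate}
\item The probability that $x$ is admissible lies between $P_u/2$ and $P_u$.
\item The probability that $x$ or one of its light neighbors is admissible is at most $2^{\Lambda+4\lambda d+1}P_u$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Conditioned on $|W(x)|=u$, the set $W(x)$ is a uniformly random $u$-subset of $[n]$. It contains a given set $I$ with probability at most $(u/n)^{|I|}\le p^{|I|}$. The claim follows from Lemma~\ref{lem:thin}.

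2) For an alignment $\alpha$, define $x^\alpha\in\Sigma_q^n$ by $x^\alpha_i=x_{\alpha(i)}$ for $i\in\dom\alpha$ and $x^\alpha_i=0$ otherwise. If $\alpha$ explains $y$ from $x$, then $d_H(x^\alpha,y)\le d$. If in addition $y$ is admissible, then $|W(x^\alpha)|\le u+d$. The identity explains $x$ from itself. So by~\eqref{eq:A}, the probability in question is at most $2^\Lambda\sum_{s\le u+d}P_s$. We have
\[
\frac{P_{s+1}}{P_s}=\frac{(n-s)(1-p)}{(s+1)p}.
\]
Since $u+d\le n/2$, this ratio is at least $2$ for $s<u+d$. Since $u+1>pn$, it is at most $p^{-2}=2^{4\lambda}$ for $s\ge u$. Therefore $\sum_{s\le u+d}P_s\le2P_{u+d}\le 2^{4\lambda d+1}P_u$.
\end{proof}

We now show that admissible light neighbors of a regular string are nearly aligned with it. Let
\[
K_\alpha(x)=\{i\in U_\alpha: x_{\alpha(i)}\ne x_i\text{ and }(i,x_{\alpha(i)})\in Z\},
\qquad M_0=\floor{12\theta d+4T}.
\]
We say that $Z$ is \emph{good for $x$} if $(K_\alpha(x))_{\alpha\in\cA}$ is thin.

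\begin{lemma}\label{lem:aligned}
Let $x\in\Sigma_q^n$.
\begin{enumerate}
\item The event that $Z$ is good for $x$ has probability at least $0.99$, and it is independent of $W(x)$.
\item Suppose that $x$ is regular, $Z$ is good for $x$, and $y$ is admissible. If $\alpha\in\cA$ explains $y$ from $x$, then $|X_\alpha(x,y)|\le M_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) For fixed $\alpha$, the positions belong to $K_\alpha(x)$ independently, each with probability at most $p$. So Lemma~\ref{lem:thin} applies. The sets $K_\alpha(x)$ depend only on the pairs $(i,a)$ with $a\ne x_i$, whereas $W(x)$ depends only on the pairs $(i,x_i)$.

2) Write $U=U_\alpha$ and $X=X_\alpha(x,y)$. A position $i\in X$ lies in $K_\alpha(x)$ if $(i,y_i)$ is marked, and in $W(y)\cap U$ if it is not. Hence
\begin{equation}\label{eq:X}
|X|\le6\theta|U|+2T.
\end{equation}
Every position of $U$ is substituted, or lies in $E_\alpha(x)$, or lies in $X$. Thus $|U|\le d+9\theta|U|+3T$. As $\theta\le1/20$, we get $|U|\le2d+6T$. Substituting into~\eqref{eq:X} gives $|X|\le12\theta d+36\theta T+2T\le12\theta d+4T$.
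\end{proof}

\subsection{Sliced Syndromes}
We use algebraic geometry codes in the following form, which holds for every length. It is derived from the Garcia--Stichtenoth tower in the Appendix.

\begin{lemma}\label{lem:AG}
Let $w\ge2$ be even and let $n,D$ be positive integers. There is a matrix over $\F_{2^w}$ with $n$ columns and at most $D+4n2^{-w/2}$ rows whose kernel has no nonzero vector of Hamming weight at most $D$.
\end{lemma}

We first fix the slices. Let $B$ be the smallest even integer with $2^B\ge q$, and let $B_1=2\ceil{8L}$. Then $16L\le B_1\le17L$, so $B\ge2B_1$. Let $m\ge2$ be the largest integer with $2^{m-1}B_1\le B$. Put
\[
B_0=0,\qquad B_s=2^{s-1}B_1\quad(1\le s<m),\qquad B_m=B.
\]
\emph{Slice $s$} of a vector in $\F_2^B$ consists of its bits $B_{s-1}+1,\dots,B_s$. Its width $w_s=B_s-B_{s-1}$ is even, and we identify it with an element of $\F_{2^{w_s}}$ by a fixed $\F_2$-linear bijection. Note that
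\begin{equation}\label{eq:widths}
w_1=B_1,\qquad B_{s-1}\le w_s\le3B_{s-1}\quad(2\le s\le m).
\end{equation}
Recall that $M_0=\floor{12\theta d+4T}$, and let $M_s=\floor{n2^{-B_s/8}}$ for $1\le s<m$.

\begin{construction}\label{con:syndrome}
For $s\in[m]$, let $H_s$ be the matrix given by Lemma~\ref{lem:AG} with $w=w_s$ and $D=d+M_{s-1}$. Let $f=(f_1,\dots,f_n)$ consist of independent, uniformly random injections $f_i:\Sigma_q\to\F_2^B$. For $x\in\Sigma_q^n$, let $f^{(s)}(x)\in\F_{2^{w_s}}^n$ be the vector whose $i$-th entry is slice $s$ of $f_i(x_i)$. Define
\[
\Phi_f(x)=\bigl(H_1f^{(1)}(x),\dots,H_mf^{(m)}(x)\bigr).
\]
We regard $\Phi_f(x)$ as a binary string and denote its length by $\rho$.
\end{construction}

By the choice of $H_s$, for every $s\in[m]$,
\begin{equation}\label{eq:slice}
\Phi_f(x)=\Phi_f(y)\ \text{ and }\ d_H(x,y)\le d+M_{s-1}\quad\Longrightarrow\quad f^{(s)}(x)=f^{(s)}(y).
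\end{equation}
In particular, distinct strings at Hamming distance at most $d$ have different syndromes.

\begin{lemma}\label{lem:length}
We have $d\log q\le\rho\le d\log q+17LM_0+O(d)$.
\end{lemma}

\begin{proof}
Any $d$ columns of $H_s$ are linearly independent, so $H_s$ has at least $d$ rows. Hence $\rho\ge dB\ge d\log q$. In the other direction, with $g_s=4n2^{-w_s/2}$,
\[
\rho\le\sum_{s=1}^m w_s(d+M_{s-1}+g_s)=dB+B_1M_0+B_1g_1+\sum_{s=2}^m w_s(M_{s-1}+g_s).
\]
Here $dB\le d\log q+2d$ and $B_1M_0\le17LM_0$. For every $z\ge B_1$ we have $n2^{-z/16}\le n2^{-L}=d$. It follows that $M_s\le d2^{-B_s/16}$ for $1\le s<m$, and that $g_s\le4d2^{-w_s/16}$ for all $s$. By~\eqref{eq:widths}, the last two terms in the display add up to at most
\[
4dB_12^{-B_1/16}+15d\sum_{s=1}^{m-1}B_s2^{-B_s/16}.
\]
This is $O(d)$, because the $B_s$ are distinct positive integers.
\end{proof}

The next lemma will take care of the heavy neighbors.

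\begin{lemma}\label{lem:collision}
For all $x\ne y$ in $\Sigma_q^n$, we have $\Pr[\Phi_f(x)=\Phi_f(y)]\le(q-1)^{-d}$.
\end{lemma}

\begin{proof}
If $d_H(x,y)\le d$, the probability is zero. Otherwise, choose a set $I$ of $d$ positions where $x$ and $y$ differ, and fix $f_i$ for all $i\notin I$. The differences $f_i(x_i)-f_i(y_i)$, $i\in I$, are independent and uniform on the $2^B-1\ge q-1$ nonzero vectors of $\F_2^B$. The columns of each $H_s$ indexed by $I$ are linearly independent. So at most one choice of these differences makes the syndromes equal.
\end{proof}

For the light neighbors we need to bound the number of coincidences on the early slices. For $\alpha\in\cA$ and $1\le s<m$, let
\[
K_{\alpha,s}(x)=\{i\in U_\alpha: x_{\alpha(i)}\ne x_i,\text{ and } f_i(x_{\alpha(i)})\text{ and }f_i(x_i)\text{ agree in their first $B_s$ bits}\}.
\]
We say that $f$ is \emph{good for $x$} if $|K_{\alpha,s}(x)|\le M_s+j$ for all $1\le s<m$ and all $\alpha\in\cA$, where $j$ is the order of $\alpha$.

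\begin{lemma}\label{lem:cascade}
Let $x\in\Sigma_q^n$.
\begin{enumerate}
\item The probability that $f$ is good for $x$ is at least $0.99$.
\item Suppose that $f$ is good for $x$, that $\alpha\in\cA$ explains $y\ne x$ from $x$, and that $|X_\alpha(x,y)|\le M_0$. Then $\Phi_f(x)\ne\Phi_f(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) Fix $s$ and $j\ge1$. Let $Q=2^{B_s}\ge2^{160}$ and $\mu=M_s+j+1$, so that $\mu>nQ^{-1/8}$. We bound the probability that $|K_{\alpha,s}(x)|\ge\mu$ for some $\alpha\in\cA$ of order $j$. This is impossible if $\mu>n$, so assume $\mu\le n$. For fixed $\alpha$, whether $i\in K_{\alpha,s}(x)$ depends only on $f_i$, and it happens with probability at most $(2^{B-B_s}-1)/(2^B-1)\le1/Q$. By~\eqref{eq:binom}, both $\binom nj$ and $\binom n\mu$ are at most $(en/\mu)^\mu$. Hence the probability is at most
\[
\binom nj^2\binom n\mu Q^{-\mu}\le\left(\frac{en}{\mu}\right)^{3\mu}Q^{-\mu}\le\bigl(e^3Q^{-5/8}\bigr)^\mu\le Q^{-\mu/2}\le Q^{-j/2}.
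\]
Summing over $j\ge1$ and over $s$ gives at most $\sum_{s\ge1}2\cdot2^{-B_s/2}<0.01$.

2) Let $j$ be the order of $\alpha$, and suppose that $\Phi_f(x)=\Phi_f(y)$. We show by induction on $s$ that $f_i(x_i)$ and $f_i(y_i)$ agree in their first $B_s$ bits for every $i\in[n]$. Lemma~\ref{lem:hamming} gives $d_H(x,y)\le d+M_0$, so the case $s=1$ follows from~\eqref{eq:slice}.

Assume the statement for some $s<m$. Each $i\in X_\alpha(x,y)$ has $y_i=x_{\alpha(i)}\ne x_i$, and so belongs to $K_{\alpha,s}(x)$. Thus $|X_\alpha(x,y)|\le M_s+j$. Lemma~\ref{lem:hamming} now gives $d_H(x,y)\le d+M_s$, and~\eqref{eq:slice} shows that slice $s+1$ agrees at every position too.

For $s=m$ we obtain $f_i(x_i)=f_i(y_i)$ for all $i$. Since each $f_i$ is injective, $x=y$, a contradiction.
\end{proof}

\section{Codes Beyond the Gilbert--Varshamov Bound}\label{sec:codes}
In this section, we combine the two constructions to prove Theorem~\ref{thm:main}. We then deduce Theorems~\ref{thm:kedit} and~\ref{thm:tvz}.

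\subsection{The General Bound}

\thmmain*

\begin{proof}
Choose $Z$ as in Construction~\ref{con:marks}, $f$ as in Construction~\ref{con:syndrome}, and $\sigma$ uniformly from $\{0,1\}^\rho$, all independently. Let
\[
S=\{y\in\Sigma_q^n: y\text{ is admissible and }\Phi_f(y)=\sigma\}.
\]
We apply Lemma~\ref{lem:cluster} to the confusion graph, with $V_0$ the set of regular strings. Fix a regular $x$. We verify the three conditions in order.

First, since $\sigma$ is uniform and independent of $Z$ and $f$, Lemma~\ref{lem:ratio} shows that every $y\in\Sigma_q^n$ satisfies
\begin{equation}\label{eq:member}
2^{-\rho-1}P_u\le\Pr[y\in S]\le2^{-\rho}P_u.
\end{equation}
So we may take $\pi=2^{-\rho-1}P_u$.

Second, condition on $x\in S$. This leaves the distribution of $f$ unchanged, because $\sigma$ is uniform, and it constrains $Z$ only through $W(x)$. By the first parts of Lemmas~\ref{lem:aligned} and~\ref{lem:cascade}, both $Z$ and $f$ are good for $x$ with conditional probability at least $0.98$. Suppose that they are, and let $y$ be an admissible light neighbor of $x$. If $y$ is explained by the identity, then $d_H(x,y)\le d$, so $\Phi_f(y)\ne\Phi_f(x)$. If it is explained by some $\alpha\in\cA$, then $|X_\alpha(x,y)|\le M_0$ by Lemma~\ref{lem:aligned}, and $\Phi_f(y)\ne\Phi_f(x)$ by Lemma~\ref{lem:cascade}. So $S$ contains no light neighbor of $x$. By Lemmas~\ref{lem:heavy} and~\ref{lem:collision}, the conditional probability that $S$ contains a heavy neighbor is at most $(q/100)^d(q-1)^{-d}\le0.02$. Altogether,
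\[
\Pr[S\cap\nei(x)\ne\emptyset\mid x\in S]\le0.04.
\]

Third, by Lemma~\ref{lem:ratio}, $S$ contains $x$ or a light neighbor of $x$ with probability at most $2^{\Lambda+4\lambda d+1}P_u$. By Lemma~\ref{lem:heavy}, \eqref{eq:member}, and $2^\rho\ge q^d$, it contains a heavy neighbor with probability at most $P_u$. So we may take $\beta=2^{\Lambda+4\lambda d+2}P_u$.

The factor $P_u$ cancels in $\pi/\beta$. Since $|V_0|\ge q^n/2$ by Lemma~\ref{lem:regular}, Lemma~\ref{lem:cluster} yields a code with minimum edit distance greater than $d$ and redundancy at most $\rho+\Lambda+4\lambda d+7$. By Lemma~\ref{lem:length}, this is at most
\begin{equation}\label{eq:total}
d\log q+17LM_0+\Lambda+4\lambda d+O(d).
\end{equation}

It remains to insert the parameters~\eqref{eq:par1} and~\eqref{eq:par2}. We have $\Lambda=4\gamma d\bigl(L+\log\frac{e}{2\gamma}\bigr)$. The quantity $\sqrt\gamma\log\frac{e}{2\gamma}$ is bounded on $(0,1]$, so
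\[
\Lambda\le\frac{\Lambda}{\sqrt\gamma}=O\bigl(d(\sqrt\gamma\,L+1)\bigr).
\]
Next, $\theta L\le1/2$ and $\lambda\ge\sqrt\gamma\,L$ give
\[
LM_0\le12\theta Ld+\frac{8\Lambda L}{\lambda}\le6d+\frac{8\Lambda}{\sqrt\gamma}=O\bigl(d(\sqrt\gamma\,L+1)\bigr).
\]
Finally, $\lambda d=O\bigl(d(\sqrt\gamma\,L+\log L)\bigr)$. Thus~\eqref{eq:total} is $d\log q+O\bigl(d(\sqrt\gamma\,L+\log L)\bigr)$, as claimed.
\end{proof}

\subsection{Codes Correcting $k$ Edits}

\thmkedit*

\begin{proof}
Distinct words of a code correcting $k$ edits are at Hamming distance greater than $2k$, so they differ within their first $n-2k$ positions. This gives the lower bound.

For the upper bound, apply Theorem~\ref{thm:main} with $d=2k$ and $L=\log(n/k)-1$. Its hypotheses hold when $C\ge2^{11}$. Since $\log q\ge CL$, we obtain
\[
r_q(n,k)\le2k\log q+2c\left(\frac1{\sqrt C}+\frac{\log L}{L}\right)k\log(n/k).
\]
As $L\ge\log C-1$, the coefficient of $k\log(n/k)$ is at most $\epsilon$ for large enough $C$.
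\end{proof}

\subsection{Codes Correcting a Constant Fraction of Edits}

\thmtvz*

\begin{proof}
Let $L_\delta=\log(1/\delta)$, and suppose that $L_\delta>10$ and $\log q>40L_\delta$. With $d=\floor{\delta n}$, we have $\log(n/d)\to L_\delta$, so Theorem~\ref{thm:main} applies for all large $n$. Dividing its bound by $n\log q$ and letting $n\to\infty$ gives
\begin{equation}\label{eq:rate}
\bigl(1-\delta-R_q(\delta)\bigr)\log q\le c\,\delta\left(L_\delta\sqrt{\frac{L_\delta}{\log q}}+\log L_\delta\right).
\end{equation}
Letting $q\to\infty$ proves the last assertion of the theorem.

Now choose $C>40$ with $c/\sqrt C\le\epsilon/2$. Choose $\delta_0\le2^{-10}$ so that $c\log L_\delta\le\epsilon L_\delta/2$ for all $\delta<\delta_0$. For $\delta<\delta_0$ and $q\ge\delta^{-C}$, the right side of~\eqref{eq:rate} is at most $\epsilon\delta L_\delta$, which is the first inequality. For the second, note that $h(\delta)\ge\delta L_\delta+\delta$ for $\delta\le1/2$, and that $\log(q-1)\ge\log q-1$. Hence
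\[
R^{\mathrm{GV}}_q(\delta)\le1-\delta-\frac{\delta L_\delta}{\log q}<1-\delta-\epsilon\,\frac{\delta L_\delta}{\log q}.\qedhere
\]
\end{proof}

\section{Conclusion}
We have shown that the advantage of algebraic codes over greedy codes survives insertions and deletions. When $n/k$ is large and the alphabet size is a large power of $n/k$, a code correcting $k$ edits needs to pay only an arbitrarily small fraction of the GV cost for the positions of the edits. In particular, the asymptotic GV bound for edit distance is not tight over large constant alphabets. The main tool was a union of many small random clusters, which provides the alignment that indexing would provide at a much lower cost.

Three questions remain. The first is whether such codes can be encoded and decoded in polynomial time. The second is whether the GV bound can be exceeded at every relative distance $\delta\in(0,1)$ when $q$ is large. The third is whether the term $\delta\log\log(1/\delta)$ in Theorem~\ref{thm:tvz} can be removed, as it can in the Hamming metric, or whether synchronization has an unavoidable cost.

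\section{Appendix}
Here we prove Lemma~\ref{lem:AG}. The argument is standard. We include it because we need codes of every length, which requires passing to intermediate fields of the tower.

\begin{fact}[Garcia and Stichtenoth~\cite{GS}]\label{fact:GS}
For every prime power $\ell$, there is a tower $T_1\subset T_2\subset\cdots$ of function fields with constant field $\F_{\ell^2}$ such that
\begin{enumerate}
\item $T_1$ is the rational function field, and each $T_{i+1}/T_i$ is a Galois extension of degree $\ell$;
\item $\ell(\ell-1)$ rational places of $T_1$ split completely in every $T_i$;
\item the genus of $T_i$ is at most $\ell^i$.
\end{enumerate}
\end{fact}

\begin{proof}[Proof of Lemma~\ref{lem:AG}]
If $D\ge n$, take the identity matrix. So assume that $D<n$, and apply Fact~\ref{fact:GS} with $\ell=2^{w/2}$. The Galois group of $T_{i+1}/T_i$ is a $2$-group, so it has a subgroup of every order dividing $\ell$. Hence for every integer $a\ge0$ there is a field $E_a$ of degree $2^a$ over $T_1$ with $T_i\subseteq E_a\subseteq T_{i+1}$ for some $i$. By the splitting property, $E_a$ has at least $2^a\ell(\ell-1)$ rational places. The Hurwitz genus formula, applied to the separable extension $T_{i+1}/E_a$ of degree $\ell^i/2^a$, gives
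\[
g(E_a)-1\le\frac{2^a}{\ell^i}\bigl(g(T_{i+1})-1\bigr)<2^a\ell.
\]
So $g(E_a)\le2^a\ell$.

Let $a\ge0$ be minimal with $2^a\ell(\ell-1)\ge n+1$, and let $g=g(E_a)$. If $a=0$, then $g=0$. Otherwise $2^{a-1}\ell(\ell-1)\le n$, so $g\le2n/(\ell-1)$. In both cases $g\le4n/\ell$.

Choose distinct rational places $\mathfrak p_0,\mathfrak p_1,\dots,\mathfrak p_n$ of $E_a$, and evaluate the Riemann--Roch space of the divisor $(n-D-1)\mathfrak p_0$ at $\mathfrak p_1,\dots,\mathfrak p_n$. A nonzero function in this space has at most $n-D-1$ zeros, so its evaluation vector has weight greater than $D$. By the Riemann--Roch theorem, the resulting linear code has dimension at least $n-D-g$. It therefore has a parity-check matrix with at most $D+g\le D+4n2^{-w/2}$ rows.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGHK} N.~Alon, G.~Bourla, B.~Graham, X.~He, and N.~Kravitz, ``Logarithmically larger deletion codes of all distances,'' \emph{IEEE Trans. Inf. Theory}, vol.~70, no.~1, 2024.

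\bibitem{Bar} Y.~Bartal, ``Probabilistic approximation of metric spaces and its algorithmic applications,'' in \emph{Proc. FOCS}, 1996.

\bibitem{BZ} E.~L. Blokh and V.~V. Zyablov, ``Coding of generalized concatenated codes,'' \emph{Problemy Peredachi Informatsii}, vol.~10, no.~3, 1974.

\bibitem{BWHV} Q.~D. Bui, S.~Wang, M.~Hagiwara, and V.~K. Vu, ``Seed recycling: Explicit codes for mixed synchronization errors matching the leading term of the Gilbert--Varshamov bound,'' arXiv:2610.15631, 2026.

\bibitem{EG1} E.~En~Gad, ``Polynomially larger deletion codes by linear hashing of substring counts,'' arXiv:2609.19493, 2026.

\bibitem{EG2} E.~En~Gad, ``Explicit codes correcting $t$ edits with redundancy coefficient $2t-1$,'' arXiv:2612.29627, 2026.

\bibitem{GSY} R.~Gabrys, S.~Singhvi, and E.~Yaakobi, ``Making every edit count: Efficient binary edit correction at the Gilbert--Varshamov bound,'' arXiv:2611.04023, 2026.

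\bibitem{GS} A.~Garcia and H.~Stichtenoth, ``On the asymptotic behaviour of some towers of function fields over finite fields,'' \emph{J. Number Theory}, vol.~61, pp.~248--273, 1996.

\bibitem{HS} B.~Haeupler and A.~Shahrasbi, ``Synchronization strings: Codes for insertions and deletions approaching the Singleton bound,'' in \emph{Proc. STOC}, 2017.

\bibitem{HSS} B.~Haeupler, A.~Shahrasbi, and M.~Sudan, ``Synchronization strings: List decoding for insertions and deletions,'' in \emph{Proc. ICALP}, 2018.

\bibitem{KTW} X.~Kong, I.~Tamo, and H.~Wei, ``Combinatorial alphabet-dependent bounds for insdel codes,'' arXiv:2408.10961, 2024.

\bibitem{lev66} V.~I. Levenshtein, ``Binary codes capable of correcting deletions, insertions, and reversals,'' \emph{Soviet Physics Doklady}, vol.~10, no.~8, pp.~707--710, 1966.

\bibitem{LGF} Y.~Li, R.~Gabrys, and F.~Farnoud, ``Constructing low-redundancy codes via distributed graph coloring,'' arXiv preprint, Dec. 2025.

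\bibitem{LS} N.~Linial and M.~Saks, ``Low diameter graph decompositions,'' \emph{Combinatorica}, vol.~13, pp.~441--454, 1993.

\bibitem{SGB} J.~Sima, R.~Gabrys, and J.~Bruck, ``Optimal codes for the $q$-ary deletion channel,'' in \emph{Proc. IEEE ISIT}, 2020.

\bibitem{SPCH} W.~Song, N.~Polyanskii, K.~Cai, and X.~He, ``Systematic codes correcting multiple-deletion and multiple-substitution errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~68, no.~10, 2022.

\bibitem{Sti} H.~Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd~ed. Springer, 2009.

\bibitem{TVZ} M.~A. Tsfasman, S.~G. Vl\u{a}du\c{t}, and T.~Zink, ``Modular curves, Shimura curves, and Goppa codes, better than Varshamov--Gilbert bound,'' \emph{Math. Nachr.}, vol.~109, pp.~21--28, 1982.

\bibitem{VHT} N.~Verma, C.~Hollanti, and R.~Tajeddine, ``Algebraic geometry codes approach the half-Singleton bound with constant field size,'' arXiv:2609.05017, 2026.

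\bibitem{XC} H.~Xie and Z.~Chen, ``Explicit edit codes via multicoloring,'' arXiv:2611.16835, 2026.

\bibitem{Yas} K.~Yasunaga, ``Improved bounds for codes correcting insertions and deletions,'' arXiv:2107.01785, 2021.

\end{thebibliography}

\end{document}
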